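# Hot inertial Brownian motors: negative mobility and near-ideal efficiency at any temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transport in a one-dimensional, rocked inertial Brownian motor under an external load is studied analytically. For every non-constant periodic potential and every temperature, we prove that at weak friction a suitable unbiased drive produces any prescribed velocity-load curve, together with its slope, to any accuracy. *Absolute negative mobility* of unlimited strength thus occurs even when the thermal energy far exceeds the barrier height. Unlimited negative differential mobility also occurs at every temperature under purely sinusoidal rocking, in a suitable potential. In addition, a single drive can move the particle against both signs of the load with an efficiency of energy conversion arbitrarily close to one.

## 1. Introduction

Brownian motors turn unbiased nonequilibrium forcing into directed motion and can work against a load [1]. With inertia, their response to that load can be anomalous. Kostur, Machura, Hänggi, Łuczka and Talkner [2] found numerically that a sinusoidally rocked ratchet has regimes of *negative differential mobility*. They worked at a thermal energy of $10^{-3}$ barrier heights. At zero load they obtained a Stokes efficiency near $0.75$, while the efficiency of energy conversion remained much smaller.

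*Absolute negative mobility*, that is, motion against a small force of either sign, was then found in symmetric potentials [3,4] and measured in a Josephson junction [5]. It has since been followed through large parameter scans [6], into the weak-damping regime [7], and to systems driven by active noise [8]. For thermal baths these studies rest mainly on simulation and experiment at low temperature. Heating eventually destroys the effect [3,6], and in the scans of Ref. [7] the suppression is evident at one percent of the potential amplitude. Likewise, efficiencies near one are known for deterministic ratchets [9], where the barriers block thermal backflow completely.

Here we show that neither negative mobility nor high efficiency requires a low temperature. For an arbitrary potential, including that of Ref. [2], and an arbitrary temperature, the drive can shape the whole velocity-load curve (Theorem 1). With the sinusoidal drive of Ref. [2], the potential can do the same around a large load (Theorem 2). Furthermore, negative mobility is compatible with almost lossless operation (Theorem 3).

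Two mechanisms are borrowed from accelerator physics: transport in a moving "bucket", and the phase displacement of Symon and Sessler [10]. They also appear as capture and scattering at a resonance [11], and they drive the Hamiltonian ratchet of Leoncini, Neishtadt and Vasiliev [12]. Our contribution is to combine them with thermal relaxation so as to control the asymptotic state of the noisy, damped motor.

## 2. Biased inertial motor with periodic rocking

In the dimensionless units of Ref. [2] the dynamics reads

$$\ddot x+\gamma\dot x=-V'(x)+F+g(t)+\sqrt{2\gamma D}\,\xi(t).\tag{1}$$

Here $\gamma>0$ is the friction, $F$ the load, and $\xi$ standard Gaussian white noise. The potential $V$ is smooth, non-constant and of period one. For unit barrier height, $D>0$ is the ratio of thermal energy to barrier height. A *drive* is a smooth periodic function $g$ with zero mean. Its period is denoted by $T$.

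Angular brackets denote the average over noise and time in the asymptotic state. We put

$$f=F/\gamma,\qquad v(f)=\langle\dot x\rangle .$$

Thus $v'(f)$ is the differential mobility in units of the free mobility $1/\gamma$.

The drives are exactly the functions $g=\ddot X+\gamma\dot X$ with $X$ smooth and periodic. Set $y=x-X$, $w=\dot y$ and $r=-\dot X$. In this frame the potential moves with velocity $r$, so that $\dot x=w-r$, and

$$dy=w\,dt,\qquad dw=[\gamma(f-w)+K(y,t)]\,dt+\sqrt{2\gamma D}\,dB.\tag{2}$$

Here $B$ is a Wiener process and $K(y,t)=-V'(y+X(t))$. Averaging gives

$$v(f)=\langle w\rangle=f+\langle K\rangle/\gamma.\tag{3}$$

## 3. Efficiency under friction and load

The energy balance of (1) gives the input power

$$P_{in}=\langle g\dot x\rangle=\gamma\,[\langle\dot x^2\rangle-D]-Fv .\tag{4}$$

In our sign convention, work is done against the load when $Fv<0$. We use the three quantifiers compared in Ref. [2]. They are the efficiency of energy conversion, the Stokes efficiency and the rectification efficiency [13]:

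$$\eta_E=\frac{-Fv}{P_{in}},\qquad \eta_S=\frac{\gamma v^2}{P_{in}},\qquad \eta_R=\eta_E+\eta_S .$$

The ideal value $\eta_R=1$ means that the input power pays only for the load and for the drag on the mean motion.

## 4. Analysis

We first control the asymptotic state, and then the effect of a uniformly accelerated potential. The letter $C$ denotes constants that may change from line to line.

### 4.1. The asymptotic state

We allow in (2) any force with $|K|\le\kappa$ that is measurable and $T$-periodic in $t$, and uniformly Lipschitz in $y$ with a period of at most one. The position is taken modulo that period. Let $\|\cdot\|$ be the total variation norm with weight $W=1+(w-f)^2$.

**Lemma 1.**

(a) *The laws of any two solutions satisfy $\|\mu_t-\mu_t'\|\le Ce^{-\lambda t}\|\mu_0-\mu_0'\|$, where $C,\lambda>0$ depend only on $\gamma,D,\kappa$. In particular, there is a unique periodic asymptotic state.*

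(b) *Let $Q$ be a functional of the path on a time window of length at most $t_0$, with $|Q|\le C_0$. Let $\varphi(f)$ be its asymptotic expectation. Let $\varphi_n(f)$ be its expectation when the process starts at a fixed point, a time $nt_0$ before the window. Suppose that $|\varphi_n-\varphi|\le C_0\rho^n$, with $\rho<1$, on an interval of length at least one. Then on that interval*

$$|\varphi^{(k)}|\le C(k,\rho)\,C_0\,(1+\gamma t_0/D)^{k/2}.$$

(c) *Let $K_m$ satisfy the assumptions on $K$ uniformly, with the same periods. Suppose that $\int_0^tK_m(y,s)\,ds\to\int_0^tK(y,s)\,ds$ for all $y,t$. Then the solutions converge pathwise on bounded time intervals, and $v_m\to v$ in $C^1$ on bounded intervals.*

*Proof.* (a) We use Harris' theorem in the following form [14]. Suppose that a Markov kernel $P$ obeys $PW\le\rho W+C$ with $\rho<1$. Suppose also that its transition laws from any two points of a sufficiently large sublevel set of $W$ overlap by at least $c>0$. Then $P$ strictly contracts differences of probability laws in a norm equivalent to $\|\cdot\|$. The norm and the rate depend only on $\rho,C,c$.

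Take time steps $1/\gamma$. The first condition holds because $w-f$ is an Ornstein–Uhlenbeck process plus a term bounded by $\kappa/\gamma$. This decomposition also bounds all asymptotic moments of $w-f$.

For $K=0$ the transition laws $P_0$ are non-degenerate Gaussians wrapped on the circle, so the overlap condition holds. Girsanov's formula and the Cauchy–Schwarz inequality give $P_0(E)^2\le CP(E)$ for every event $E$. Hence a uniform overlap persists for $|K|\le\kappa$. The same norm serves for every time step, and the contraction can be iterated.

(b) Raising $f$ by $\delta$ multiplies the path law on a time span $t$ by $\exp(\delta G-\delta^2\langle G^2\rangle/2)$. Here $G$ is a centered Gaussian variable of variance $\gamma t/2D$. Therefore

$$|\varphi_n^{(k)}|\le C_0\sqrt{k!}\,[(n+1)\gamma t_0/2D]^{k/2}.$$

On a unit interval, the sup norms obey the interpolation inequality

$$|\phi^{(j)}|_\infty\le C\big(|\phi|_\infty^{1-j/k}|\phi^{(k)}|_\infty^{j/k}+|\phi|_\infty\big),\qquad 0<j<k.\tag{5}$$

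Rescale $f$ by $(1+\gamma t_0/D)^{1/2}$ and apply (5) to $\varphi_{n+1}-\varphi_n$. The resulting bounds are a power of $n$ times a geometric factor. Summing them proves (b).

In particular, take $Q=K(y(t),t)$ and $t_0=1/\gamma$. On each unit interval of loads, start with $w$ in that interval. Then (a) and (b) give

$$|\partial_f^k\langle K\rangle|\le C(k,\gamma,D,\kappa)\,\sup|K| .\tag{6}$$

(c) For a fixed noise path the solutions are equicontinuous. Every limit point solves (2) with the force $K$, and that solution is unique. By (a), $v_m\to v$ pointwise. By (6), the convergence holds in $C^1$. ∎

### 4.2. Sweeping the potential

By Sard's theorem we can fix $b>0$ such that both equations $V'=\pm b$ have solutions, all with $V''\neq0$. A *sweep* is a time interval, of duration $\tau$, on which $\dot r=\sigma b$ with $\sigma=\pm1$. Without friction, load and noise, the motion during a sweep obeys

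$$\ddot x=-V'(x)-\sigma b .$$

The velocity $w$ then receives the *kick* $\Delta=-\int V'(x)\,dt$.

The *bucket* $\mathcal B_\sigma$ is the set of points $(x\bmod1,\dot x)$ trapped in the wells of the tilted potential $V+\sigma bx$. It is bounded and has area $S_\sigma>0$. Part (iii) of the next lemma is the classical phase-displacement law [10,11]. We prove it with the error control needed below.

**Lemma 2.** *For the frictionless sweep the following hold.*

(i) *On any time interval on which $|\dot x|\ge v_*$, with $v_*$ large, $|\int V'\,dt|\le C/v_*$.*

(ii) *As $\tau\to\infty$, $\Delta/\tau\to\sigma b$ in the bucket, and $\Delta/\tau\to0$ almost everywhere outside it.*

(iii) *Let $\tau=O(v_*)$. Let the initial value of $\sigma\dot x$ be uniform on an interval of fixed length inside $[v_*,b\tau-v_*]$. Then, uniformly in the initial position, $\mathbb E\Delta=-\sigma S_\sigma+o(1)$ and $\mathbb E\Delta^2=O(1)$ as $v_*\to\infty$.*

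*Proof.* By reflection we may take $\sigma=1$. Put $\Phi=V+bx$ and $\Phi^*(x)=\sup_{x'\le x}\Phi(x')$. The energy $e=\dot x^2/2+\Phi(x)$ is conserved. The bucket is the set $e<\Phi^*(x)$, so

$$S_+=2\int_0^1\sqrt{2(\Phi^*-\Phi)}\,dx .$$

(i) Integration by parts gives

$$\int V'\,dt=\Big[\frac V{\dot x}\Big]+\int \frac{V\ddot x}{\dot x^2}\,dt .$$

Here $\ddot x$ is bounded. Since $\dot x^2=2(e-bx)+O(1)$, we have $\int dt/\dot x^2=\int|dx|/|\dot x|^3\le C/v_*$.

(ii) In the bucket $\dot x$ is bounded, and $\Delta=[\dot x]+b\tau$. Almost every other orbit escapes with $\dot x\to-\infty$. On such an orbit $\Delta$ stays bounded, by (i).

(iii) For non-critical $e$, consider the orbit arriving from $x=-\infty$, with turning point $x_e$. By (i), its total kick is finite. By time reversal this kick equals $2\theta(e)$, where

$$\theta(e)=\lim_{m\to\infty}\Big[b\int_{-m}^{x_e}\frac{dx}{\sqrt{2(e-\Phi(x))}}-\sqrt{2(e-\Phi(-m))}\Big].$$

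The limit is uniform for bounded $e$, again by (i). The function $\theta$ has period $b$. The critical points of $\Phi$ are non-degenerate, so $\theta$ has only finitely many singularities per period, all logarithmic. Hence all its moments are finite.

We now average over $0<e<b$. The condition $x<x_e$ is equivalent to $\Phi^*(x)<e$. Shift each unit cell to $[0,1]$, using the fact that $\Phi$ and $\Phi^*$ increase by $b$ per cell. For large integers $m$ this gives

$$\int_0^b\!de\int_{-m}^{x_e}\!\frac{dx}{\sqrt{2(e-\Phi)}}=\int_0^1\!dx\int_{\Phi^*(x)}^{b(m+1)}\!\frac{de}{\sqrt{2(e-\Phi(x))}}=\sqrt{2bm}-\frac{S_+}2+o(1).$$

The subtracted term in $\theta$ equals $\sqrt{2bm}+o(1)$. Thus $2\theta$ has mean $-S_+$ over a period.

Under the hypothesis of (iii), $e\bmod b$ has density $b^{-1}(1+O(1/v_*))$. Suppose that $|2\theta|\le v_*/4$. By (i), the orbit reaches $\dot x=-v_*/2$ at a time $t_*$ given by

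$$bt_*=\dot x(0)+v_*/2+2\theta+O(1/v_*)<b\tau .$$

Therefore $\Delta=2\theta+O(1/v_*)$. The complementary event has probability $O(v_*^{-3})$, and always $|\Delta|\le Cv_*$. Both claims follow. ∎

### 4.3. Velocity-load curves at arbitrary temperature

**Theorem 1.** *Let $V$ be non-constant and let $D>0$. Let $I$ be a compact interval, $U\in C^1(I)$ and $\varepsilon>0$. For every sufficiently small $\gamma$ there is a drive such that*

$$\|v-U\|_{C^1(I)}<\varepsilon .$$

*If $V$ is even, $I$ is symmetric and $U$ is odd, the drive can be chosen with $g(t+T/2)=-g(t)$. Then $v$ is exactly odd.*

For example, take a cosine potential, $U(f)=-(M+1)f$ and $\varepsilon=1$. Then $v(0)=0$ and $v'<-M$ throughout $I$. This is absolute negative mobility of any strength $M$, at any temperature.

The mechanism is simple. A shallow bucket catches only a small fraction of a hot Maxwell distribution, but that fraction depends on the load. A long sweep carries the captured particles to a velocity so large that they dominate the mean.

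*Proof.* Extending $U$ if necessary, we assume $|I|\ge1$.

*Step 1: building blocks.* Let $\mathcal M$ be the centered Gaussian density of variance $D$. Define the capture probability

$$G_\sigma(f)=\int_{\mathcal B_\sigma}\mathcal M(\dot x-f)\,dx\,d\dot x .$$

We claim that the finite sums

$$\psi(f)=\sum_{j=1}^N\alpha_j\sigma_jG_{\sigma_j}(f-c_j),\qquad \alpha_j>0,\quad c_j\in\mathbb R,\tag{7}$$

are dense in $C^1(I)$.

Otherwise the Hahn–Banach theorem gives a nonzero continuous functional $\mathcal L$ with $\sigma\mathcal L[G_\sigma(\cdot-c)]\le0$ for all $\sigma$ and $c$. Integrating over $c$ gives $\sigma S_\sigma\mathcal L[1]\le0$ for both signs. Hence $\mathcal L[1]=0$, and so $\mathcal L[G_+(\cdot-c)]=0$ for all $c$.

The Fourier transform of $G_+$ is nonzero near the origin. Therefore $\mathcal L[e^{ikf}]=0$ for small $k$. Differentiating in $k$ shows that $\mathcal L$ annihilates all polynomials. They are dense in $C^1(I)$, which is a contradiction.

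Fix a sum (7) within $\varepsilon/3$ of $U(f)-f$.

*Step 2: an idealized force.* Let $h$ be large. One period consists of $N$ pauses of duration $h/\gamma$, during which we set $K=0$. The $j$th pause is followed by a sweep of duration $\tau_j=N\alpha_jh/b$. On this sweep

$$K=-V'(y+X),\qquad X=-c_js-\sigma_jbs^2/2,$$

where $s$ is the time since the sweep began. By (3), $v-f$ is the asymptotic expectation of

$$Q=\frac1{\gamma T}\int_0^TK\,dt,\qquad \gamma T=Nh+\gamma\sum_j\tau_j .$$

The functional $Q$ is bounded uniformly in $h$ and $\gamma$.

Let $\pi_f$ be the law with $y$ uniform and $w$ of density $\mathcal M(w-f)$. Let $\Delta_j$ be the frictionless kick of sweep $j$, and put

$$\psi_h(f)=\frac1{Nh}\sum_j\mathbb E_{\pi_f}\Delta_j .$$

The ratios $\Delta_j/h$ are bounded, and $f$ enters only through the Gaussian density. Lemma 2(ii) and dominated convergence therefore give $\psi_h\to\psi$ in $C^2(I)$ as $h\to\infty$.

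*Step 3: the asymptotic state.* During a pause the process is Gaussian. The final velocity has mean $f+e^{-h}(w-f)$ and variance $D(1-e^{-2h})$. Given that velocity, the variance of the final position is proportional to $\gamma^{-2}$. Thus $y\bmod1$ becomes uniform as $\gamma\to0$.

Let $\gamma$ be small enough, depending on $h$. Then the law after a pause started at $z$ is within $Ce^{-h}W(z)$ of $\pi_f$ in norm. A sweep changes $w$ by $O(h)$, apart from relaxation and noise of bounded variance. It therefore multiplies norms by at most $Ch^2$.

Consequently, each pause and sweep together contract differences of laws by the factor $Ch^2e^{-h}$. In the asymptotic state, the law at the start of every sweep is within $Ch^2e^{-h}$ of $\pi_f$.

At fixed $h$, Gronwall's inequality shows that the sweeps converge to the frictionless ones as $\gamma\to0$. Hence, for small $\gamma$,

$$\sup_I|v-f-\psi_h|\le Ch^2e^{-h}.$$

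The contraction also verifies the hypothesis of Lemma 1(b), with $t_0=T$, $\rho=1/2$ and $C_0$ independent of $h$ and $\gamma$. Thus $|v''|\le Ch$ on $I$. By (5),

$$\|v-f-\psi_h\|_{C^1(I)}\le Ch^{3/2}e^{-h/2}.$$

Fix $h$ large. For all sufficiently small $\gamma$, the idealized curve is then within $2\varepsilon/3$ of $U$.

*Step 4: realization by a drive.* Let $X_0$ be any smooth $T$-periodic function that agrees with the prescribed parabolas on the sweeps. Let $\chi$ be smooth and $T$-periodic, zero on the sweeps, with $\dot\chi\ne0$ almost everywhere in the pauses. Put $X_m=X_0+m\chi$.

The Fourier series of $V'$ converges absolutely and has no constant term. On any subinterval of a pause, each integral $\int e^{2\pi ik(X_0+m\chi)}dt$ with $k\neq0$ tends to zero as $m\to\infty$. This is the Riemann–Lebesgue lemma, applied after changing variables to $\chi$.

Hence $-V'(y+X_m(t))$ converges to the idealized force in the sense of Lemma 1(c). For large $m$, the drive $g=\ddot X_m+\gamma\dot X_m$ has the required accuracy.

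Finally, let $V$ be even, so that $G_{-\sigma}(-f)=G_\sigma(f)$. Halve the coefficients in (7) and adjoin the mirror terms $(-c_j,-\sigma_j)$. This replaces $\psi$ by its odd part, which approximates the odd target at least as well. Place the mirror sweeps in the second half-period, and choose $X_0$ and $\chi$ to change sign under $t\to t+T/2$. Then (1) is invariant under $(x,t,F)\to(-x,t+T/2,-F)$. ∎

The friction must decrease as the temperature rises. The next statement shows this and explains the thermal suppression seen at fixed friction [3,6,7].

**Proposition 1.** *There is a numerical constant $C$ with the following property. If $D\ge\gamma^2$ and $\gamma\sqrt D\ge\max|V'|$, then for every load and every drive*

$$|v'(f)-1|\le\frac{C\max|V'|}{\gamma\sqrt D}.$$

*Proof.* Measure time in units of $1/\gamma$ and velocity in units of $\sqrt D$. Equation (2) then has unit friction and unit temperature. Its spatial period is $\gamma/\sqrt D\le1$, and its force is bounded by $\max|V'|/(\gamma\sqrt D)\le1$. Apply (3) and (6). ∎

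### 4.4. Sinusoidal rocking

For a fast particle, position can serve as a clock. This lets us move the design from the drive into the potential.

**Theorem 2.** *Let $D>0$, let $U$ be continuous on a compact interval $I$, and let $\varepsilon>0$. There exist a smooth potential with period and barrier height one, and positive numbers $\gamma,a,\omega,u$, such that for $g=a\cos\omega t$*

$$|v(u+f)-u-U(f)|<\varepsilon\qquad\text{for all }f\in I .$$

*In particular, at every temperature and for every $M$, a sinusoidally rocked motor can have $v'<-M$.*

*Proof.* Let $V_0(x)=\tfrac12J_1(1)\cos2\pi x$, where $J_1$ is the Bessel function. Apply Theorem 1 to $V_0$ and a smooth approximation of $U$. This gives a friction $\gamma$ and a $T$-periodic function $X$ whose curve $v_0$ is within $\varepsilon/2$ of $U$.

For a large integer $L$, put $u=L/T$, $\omega=2\pi u$ and

$$V(x)=\tfrac12\cos2\pi[x+X(x/u)].$$

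This potential has period $L$ and barrier height one. Apply the load $\gamma(u+f)$ and the sinusoidal drive whose free periodic response is $-(2\pi)^{-1}\sin\omega t$.

Substitute $x=ut+y-(2\pi)^{-1}\sin\omega t$. Equation (1) becomes (2) with

$$K_L=\pi\Big(1+\frac{\dot X(x/u)}u\Big)\sin\big(2\pi[y+X(x/u)]+\omega t-\sin\omega t\big).$$

These forces are uniformly bounded and uniformly Lipschitz in $y$. In particular, the asymptotic moments of $w$ are bounded uniformly in $L$.

Write the initial position as $m+y_0$, with $m\in\{0,\dots,L-1\}$ and $y_0\in[0,1)$. Consider any sequence $L\to\infty$ along which $m/u\to s$. We have

$$\frac1{2\pi}\int_0^{2\pi}\sin(\vartheta+\phi-\sin\phi)\,d\phi=J_1(1)\sin\vartheta .$$

It follows that the time integrals of $K_L(m+y,t)$ converge to those of $-V_0'(y+X(t+s))$. As in Lemma 1(c), the paths converge on bounded time intervals.

Fix a multiple $t_1$ of $T$. The expected average of $w$ over $[0,t_1]$ thus differs by $o(1)$ from its value in the limiting system. By compactness, this holds uniformly in $m$, $y_0$, $f\in I$ and bounded $w(0)$. By Lemma 1(a), the value in the limiting system is within $C(1+w(0)^2)/t_1$ of $v_0(f)$.

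Now average over the asymptotic state. Let $L\to\infty$ and then $t_1\to\infty$. We obtain $v(u+f)-u-v_0(f)\to0$ uniformly on $I$.

Finally, rescale $x\to x/L$ and $t\to t/L$. This restores unit period and multiplies $\gamma,F,a,\omega$ by $L$. It leaves $D$, the barrier height, $F/\gamma$ and all velocities unchanged. A shift of time makes the drive a cosine.

The last assertion follows from the mean value theorem, with $U$ linear and steep enough. ∎

### 4.5. Efficiency of motion against the load

The drives of Theorem 1 are wasteful. A different use of the sweeps makes the losses negligible.

**Theorem 3.** *Let $V$ be non-constant and let $D>0$. Let $f_1,\dots,f_n,u_1,\dots,u_n$ be distinct real numbers with all $u_i\neq0$, and let $\varepsilon>0$. For every sufficiently large $\Lambda$, and every sufficiently small $\gamma$ depending on $\Lambda$, there is one drive such that*

$$\big\langle(\dot x/\Lambda-u_i)^2\big\rangle<\varepsilon\qquad\text{at each load }F=\gamma\Lambda f_i .$$

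Let $\varepsilon\to0$ and $\Lambda\to\infty$. By (4), $P_{in}/\gamma\Lambda^2\to u_i(u_i-f_i)$. At the $i$th load, therefore,

$$\eta_R\to1,\qquad \eta_E\to\frac{f_i}{f_i-u_i},\qquad \eta_S\to\frac{u_i}{u_i-f_i}.$$

For example, take the pairs $(f_i,u_i)=(1,-\beta)$, $(-1,\beta)$ and $(0,2)$, with $\beta>0$ small. The same motor then runs against both signs of the load, with $\eta_E$ as close as desired to $1/(1+\beta)$. At zero load its Stokes efficiency is as close as desired to one.

The idea is to let a bucket carry the particle to its assigned velocity, and to hold it there by phase displacement.

*Proof.* Choose $\delta>0$ so that the intervals of radius $4\delta$ about the $2n$ numbers are disjoint, and those about the $u_i$ exclude zero. Put

$$R=\max_i\{|f_i|,|u_i|\}+4\delta,\qquad \ell=2\ln\Lambda .$$

Two constants $N$ and $Z$, independent of $\Lambda$, are fixed below.

*Step 1: a random drive.* The drive consists of sweeps and of *rests*, on which $r$ is constant. The *slow time* $s$ is $\gamma$ times the time spent in rests.

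In a *random sweep from $c$ to $c'$*, the velocity $r$ runs from $\Lambda c+\zeta$ to $\Lambda c'+\zeta$. In addition, $X$ is shifted by $\vartheta$ at the start. Here $\zeta$ is uniform on $[-Z,Z]$ and $\vartheta$ is uniform on $[0,1]$. They are drawn independently for each sweep. We use two kinds of random sweep.

- *Pump $i$* crosses $[u_i-3\delta,u_i+3\delta]$ in the direction $\sigma_i=\operatorname{sgn}(f_i-u_i)$. It is repeated at equal intervals of slow time, at the rate $\Lambda|u_i-f_i|/S_{\sigma_i}$. Pumps that are due simultaneously are performed in succession.
- *Transfer $i$* runs from $f_i$ to $u_i+\delta$.

One *block* of the drive has three stages.

1. *Reset.* This is one rest of slow duration $nN\ell$, with $r=\Lambda(R+4\delta)$.
2. *Loading.* There are $nN$ rounds, each consisting of one transfer followed by slow time $\ell$. Every transfer is used $N$ times. All pumps run, and the rests have $r=-\Lambda(R+4\delta)$.
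3. *Holding.* This lasts slow time $\ell^2$. All pumps run, and the rests have $r=0$.

Consecutive pieces are joined smoothly over times $\sqrt\gamma$. The last joint returns $X$ to its initial value. The displacements during the rests of stages 1 and 2 cancel. Hence every joint moves $X$ by an amount bounded independently of $\gamma$.

A joint changes $w$ by $O(\sqrt\gamma)$, apart from smaller friction and noise terms. It contributes $O(\gamma^{-1/2})$ to $\int r^2dt$, whereas a block lasts a time of order $1/\gamma$. The number of pieces does not depend on $\gamma$.

As $\gamma\to0$ at fixed $\Lambda$, the joints are therefore negligible, as is the fraction of time spent in sweeps. By Gronwall's inequality, each sweep agrees with the frictionless one up to an error $o(1)(1+|w|)$ in $L^2$. We always take this limit first. From now on, $O(\cdot)$ and $o(\cdot)$ refer to $\Lambda\to\infty$. We fix the load $\gamma\Lambda f_i$ and start at $w=0$.

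*Step 2: motion away from resonance.* On a rest with $|w-r|\ge\delta\Lambda/2$, define

$$p=r+\operatorname{sgn}(\dot x)\sqrt{\dot x^2+2V(x)}=w+O(1/\Lambda).$$

The force $-V'$ drops out of the energy balance. Itô's formula gives, in slow time,

$$dp=[\Lambda f_i-p+O(1/\Lambda)]\,ds+\sqrt{2D}\,[1+O(\Lambda^{-2})]\,dB_s .\tag{8}$$

A sweep whose range stays at distance of order $\Lambda$ from $w$ changes $w$ by $O(1/\Lambda)$, by Lemma 2(i). Passing between $w$ and $p$ costs the same. There are $O(\Lambda)$ pieces per unit slow time. All these errors together thus act as a bounded drift.

This yields an a priori bound. Suppose that all pieces in some time span have $|r|\le R'\Lambda$, where $R'\ge R$. Put

$$Y=(|w|-(R'+\delta)\Lambda)_+ .$$

On rests, with $w$ replaced by $p$, equation (8) gives $d\,\mathbb EY^2/ds\le-2\,\mathbb EY^2+C$. No sweep raises $Y$ by more than $O(1/\Lambda)$. To see this, apply Lemma 2(i) after the last moment of the sweep at which $Y=0$, or to the whole sweep if there is no such moment. Hence

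$$(\mathbb EY(s)^2)^{1/2}\le e^{-s/2}(\mathbb EY(0)^2)^{1/2}+C .$$

With $R'=R+4\delta$ this shows that, at all times,

$$|w|\le(R+5\delta)\Lambda+Y,\qquad \mathbb EY^2\le C .\tag{9}$$

With $R'=R$, applied during holding, it shows that every block starts with $|w|\le(R+2\delta)\Lambda$, with probability $1-o(1)$.

In the next two steps we stop the process when it leaves the stated velocity range. The estimates obtained show that this happens with probability $o(1)$.

*Step 3: loading.* During the reset, (8) applies in the range $|w|\le(R+3\delta)\Lambda$. Afterwards it applies in the range $|w-\Lambda f_i|\le\delta\Lambda$, which no pump approaches. In either case, between transfers,

$$w(s)-\Lambda f_i=e^{-s}(w(0)-\Lambda f_i)+O(1)+\text{noise}.$$

The noise term has bounded variance. By Doob's inequality, its supremum over the block is $o(\Lambda)$ in probability. Transfers $j\ne i$ change $w$ by $O(1)$ in mean square, by Lemma 2(i) or (iii).

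Each transfer is preceded by slow time at least $\ell$ without transfers, and $\Lambda e^{-\ell}\to0$. Thus, at the start of transfer $i$, the difference $w-\Lambda f_i$ is bounded in probability. With conditional probability at least $1/2$, given the earlier transfers, it is at most $Z_0$ in modulus. The constant $Z_0$ does not depend on $\Lambda$, $N$ or $Z$.

Choose $Z$ larger than $Z_0$ plus the maximal speed $|\dot x|$ in the buckets. The random variables $\zeta$ and $\vartheta$ then place the particle in the bucket with conditional probability at least

$$q=\min_\sigma S_\sigma/(4Z)>0 .$$

A captured particle arrives at $w=\Lambda(u_i+\delta)+O(1)$.

The initial point $(x,\dot x)$ of the transfer has a bounded density and a tight law. By Lemma 2(ii), an uncaptured particle is therefore displaced by only $o(\Lambda)$, except with probability $o(1)$. It relaxes back before the next attempt. Loading thus succeeds with probability at least $1-(1-q)^N-o(1)$.

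*Step 4: holding.* After a successful transfer, consider the range $|w/\Lambda-u_i|\le2\delta$. By Lemma 2(iii), each kick of pump $i$ has conditional mean $-\sigma_iS_{\sigma_i}+o(1)$ and bounded conditional variance.

The means add up to the drift $\Lambda(u_i-f_i)+o(\Lambda)$. The fluctuations form a martingale of variance $O(\Lambda\ell^2)$ over the block. By Doob's inequality, their supremum is $o(\Lambda)$ in probability. The other pumps are away from resonance.

Each of the at most $nN$ later transfers finds the particle at $\Lambda u_i+o(\Lambda)$. This is at distance at least $\delta\Lambda/2$ from both ends of that transfer. By Lemma 2(i) or (iii), its kick is $O(1)$ in mean square.

Adding these terms to (8) and solving the linear equation gives

$$w/\Lambda=u_i+\delta e^{-s}+o(1),$$

where $s$ is the slow time since the successful transfer. This holds uniformly until the end of the block, with probability $1-o(1)$.

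*Step 5: a periodic drive.* On the holding rests, $\dot x=w$. Stages 1 and 2 occupy a fraction $O(1/\ell)$ of the block. Using (9) on these stages and on the failure event, we find that the block average of $\mathbb E(\dot x/\Lambda-u_i)^2$ is at most

$$C(1-q)^N+o(1),$$

with $C$ independent of $N$. Choose $N$, then $\Lambda$, then $\gamma$, so that the sum of these bounds over $i$ is less than $\varepsilon/2$.

Concatenate $k$ independent blocks. There is a realization of all the $\zeta$ and $\vartheta$ for which the sum over $i$ of the noise and time averages is still less than $\varepsilon/2$. Repeat this realization periodically. It defines a smooth periodic $X$, and hence a drive.

The constants in Lemma 1(a) do not depend on $X$. The averages in the asymptotic state therefore differ from those just estimated by $O(1/k)$. Taking $k$ large completes the proof. ∎

## 5. Summary

Negative mobility of a rocked inertial Brownian motor has no upper limit in temperature. In any non-constant periodic potential, weak friction and a suitable unbiased drive approximate any continuously differentiable velocity-load curve. This includes absolute negative mobility of any strength. Motion against both signs of the load can also be made almost lossless, however shallow the potential is compared with the thermal energy. At fixed friction and potential, by contrast, sufficient heating removes negative mobility for all drives at once.

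These are existence results. Theorems 1 and 3 use long, specially shaped drives and loads of order $\gamma$. We give no explicit bound on the required friction or driving amplitude. Theorem 2 keeps the sinusoidal drive but shapes the potential, and it gives negative differential mobility around a large load without reversing the current. We have not settled whether high-temperature negative mobility occurs when both the potential and the sinusoidal waveform of Ref. [2] are retained.
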